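\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[vmargin=1in,hmargin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\E}{\mathcal{E}^{\mathrm{TOP}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Arf}{Arf}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
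\newtheorem{rmk}[theorem]{Remark}

\title[Flexibility of curves of positive self-intersection]{Topological flexibility of algebraic curves of positive self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the topological extendable subgroup of every smooth connected curve of positive self-intersection in a simply connected projective surface. All such curves are topologically (spin) flexible, apart from one hyperelliptic family, for which the extendable subgroup is the preimage of a symmetric group under the mod 2 symplectic representation. This removes the ampleness hypothesis from a theorem of Lehman and Lewis. We show by example that the statement fails in self-intersection zero. We also determine which nonseparating curves are topological vanishing cycles, and prove a flexibility theorem for locally flat surfaces with finite cyclic knot group. Our methods combine strong approximation for quadrics with Freedman's embedding theorem.
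\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented, locally flat surface in a closed, oriented, simply connected topological 4-manifold $M$. The mapping classes of $\Sigma$ induced by orientation preserving homeomorphisms of the pair $(M,\Sigma)$ form the \textit{topological extendable subgroup}
\[\E(M,\Sigma)\leq\Mod(\Sigma).\]
When it is the whole group, $\Sigma$ is called \textit{topologically flexible}. A characteristic surface carries Rochlin's quadratic form $q_\Sigma\colon H_1(\Sigma;\F_2)\to\F_2$, whose stabilizer $\Mod(\Sigma)[q_\Sigma]$ contains $\E(M,\Sigma)$. When these two groups agree, $\Sigma$ is called \textit{topologically spin-flexible}. We write \textit{(spin) flexible} to mean spin-flexible for characteristic surfaces and flexible for all others.

Let $X$ be a smooth, simply connected complex projective surface. Lehman and Lewis \cite{LL} proved that a smooth curve $C\subset X$ is topologically (spin) flexible if $\mathcal O_X(C)$ is the product of a very ample and a 6-jet ample line bundle. Their proof rests on the computation, by Banerjee and Salter \cite{BS}, of the monodromy of such linear systems. We determine $\E(X,C)$ assuming only that $C^2>0$. The curve need not be ample, and it need not move in its linear system.

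One family behaves differently from the rest. Call a smooth connected curve $C\subset X$ an \textit{even bisection} if $[C]\in 2H_2(X;\Z)$ and there is a morphism $X\to\CP^1$, with general fiber $\CP^1$, that has degree two on $C$. If $C$ has genus $g$, then $C\to\CP^1$ has $2g+2$ branch points, and $H_1(C;\F_2)$ is the space of even sets of branch points modulo complementation. Let $\mathfrak S_C\leq\Sp(H_1(C;\F_2))$ be the image of the group $S_{2g+2}$ of permutations of the branch points. Let $\Psi_2$ denote the mod 2 symplectic representation of $\Mod(C)$.

\begin{maintheorem}\label{main}
Let $X$ be a smooth projective surface with $\pi_1(X)=1$, and let $C\subset X$ be a smooth connected curve of genus $g$ with $C^2>0$.
\begin{enumerate}[(a)]
\item Unless $C$ is an even bisection with $g\geq3$, it is topologically (spin) flexible.
\item If $C$ is an even bisection with $g\geq3$, then $\E(X,C)=\Psi_2^{-1}(\mathfrak S_C)$. In this case $C$ is topologically (spin) flexible if and only if $g=3$ and $X$ is spin.
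\end{enumerate}
\end{maintheorem}

Even bisections occur only in rational surfaces, but they can be very ample.

\begin{maincorollary}\label{examples}
Every smooth ample curve in a simply connected nonrational smooth projective surface is topologically (spin) flexible. A smooth curve of bidegree $(d_1,d_2)$ in $\CP^1\times\CP^1$, with $1\leq d_1\leq d_2$, fails to be topologically (spin) flexible exactly when $d_1=2$ and $d_2\geq6$ is even.
\end{maincorollary}

For $\CP^1\times\CP^1$, the range treated in \cite{LL} is $d_1,d_2\geq6$.

\medskip
\noindent\textbf{Topological vanishing cycles.} Following \cite{LL}, call a simple closed curve on $\Sigma$ a \textit{topological vanishing cycle} if it bounds a locally flat $(\pm1)$-framed disk whose interior misses $\Sigma$. On a complex curve, it is \textit{fake} if it is not the vanishing cycle of a nodal degeneration in $X$.

\begin{maincorollary}\label{fake}
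Let $X$ and $C$ be as in Theorem \ref{main}. A nonseparating simple closed curve $\gamma\subset C$ is a topological vanishing cycle if and only if the Dehn twist $T_\gamma$ lies in $\E(X,C)$. If $g\geq2$ and $K_X+C$ is divisible in $\mathrm{Pic}(X)$ by an integer $r\geq3$, then $C$ has a fake vanishing cycle.
\end{maincorollary}

The second assertion is proved in \cite{LL} under the ampleness hypothesis above.

\medskip
\noindent\textbf{Simple surfaces.} The positive part of Theorem \ref{main} comes from a purely topological result. We call $\Sigma\subset M$ \textit{simple} if its knot group $\pi_1(M-\Sigma)$ is finite cyclic. If this group has order $d$, then $[\Sigma]=dA$ for a primitive class $A$. We call a simple surface of genus $g$ \textit{definite} if $d$ is even or $d=3$, and in addition
\[b_2(M)+2g=\bigl|\sigma(M)-2\lfloor d^2/4\rfloor A^2\bigr|.\]
This is the case of equality in Rochlin's genus bound \cite{Ro}. In a given homology class it can therefore occur only in the smallest possible genus.

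\begin{maintheorem}\label{simple}
Let $\Sigma\subset M$ be a simple surface. Then $\E(M,\Sigma)$ contains the Torelli group $\mathcal I(\Sigma)$. If $\Sigma$ has genus at least three and is not definite, then it is topologically (spin) flexible.
\end{maintheorem}

Theorem \ref{technical} also covers most simple surfaces of genus one and two. We do not compute the extendable subgroup of a definite surface that is not a complex curve.

\begin{rmk}
For $d=1$, flexibility is due to Pyronneau \cite[Theorem 4.3]{Py}, building on Boyer \cite{Bo}. Conway and Kasprowski have given an algebraic criterion for extendability when the knot group is finite cyclic; see the discussion in \cite[Section 1]{LL}. We do not use it. Local-to-global and cancellation arguments over $\Z[\Z/d]$ were applied to the existence and uniqueness of simple embeddings by Lee--Wilczy\'nski \cite{LW} and Hambleton--Kreck \cite{HK}.
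\end{rmk}

\noindent\textbf{Curves of square zero.} The hypothesis $C^2>0$ cannot be weakened to $C^2\geq0$, even for curves that move in a basepoint free linear system.

\begin{maintheorem}\label{zero}
There is a simply connected smooth projective surface $X$ and a morphism $X\to\CP^1$ with a smooth connected fiber $C$, such that $T_\gamma^2\notin\E(X,C)$ for some simple closed curve $\gamma\subset C$. In particular, $C$ is neither topologically flexible nor topologically spin-flexible.
\end{maintheorem}

\subsection{General overview}
Let $\gamma$ be a nonseparating curve on a simple surface. A push-off of $\gamma$ bounds an immersed disk $D$ in the exterior, which has an equivariant self-intersection number $s(D)\in\Z[\Z/d]$. If $s(D)=-1$, then two rim tori combine to give $D$ a framed algebraic dual sphere. Freedman's theorem embeds the disk, and so $T_\gamma$ extends.

The equation $s(D)=-1$ asks for an integral point on a product of affine quadrics, one for each divisor of $d$. Apart from the parity condition imposed by Rochlin's form, it is solvable at every prime. Strong approximation gives a global solution when each quadric is noncompact at some real place, and this is where we need $\Sigma$ not to be definite. The Torelli group is handled separately, by stabilizing $M$, applying a theorem of Conway and Powell \cite{CP} in a ball, and destabilizing.

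Curves with $C^2>0$ are simple by a theorem of Nori. Adjunction theory shows that the definite ones are plane cubics, plane quartics (up to blow-ups away from the curve) and even bisections. Cubics and quartics are flexible by Hirose \cite{Hi3}. For even bisections we find an obstruction in the lattice of the double branched cover, as Lehman and Lewis did for ADE Milnor fibers in \cite[Section 5]{LL}.

\subsection{Outline of the paper}
Section 2 collects background. Section 3 constructs topological vanishing cycles. Section 4 extends the Torelli group and proves Theorem \ref{simple}. Section 5 treats even bisections and proves Theorem \ref{zero}. Section 6 proves Theorem \ref{main} and its corollaries.

\section{Background on extendable mapping classes and simple surfaces}

From now on $\Sigma\subset M$ has genus $g\geq1$. We use normal bundles, transversality and generic immersions in the topological category as in \cite{FQ}. Let $\nu\Sigma$ be a closed tubular neighbourhood of $\Sigma$ and let $W$ be its exterior, so that $\partial W$ is a circle bundle over $\Sigma$.

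\subsection{Rochlin's form and the Hopf band trick}

\begin{defn}
A \textit{spanning surface} for an oriented simple closed curve $\gamma\subset\Sigma$ is a compact, oriented, generically immersed surface $D\subset W$ whose boundary is a section of $\partial W\to\Sigma$ over $\gamma$. The normal direction to $\gamma$ in $\Sigma$ frames $D$ along its boundary. We write $e(D)$ for the relative Euler number, and $D^+$ for a push-off of $D$ that follows this direction along the boundary.
\end{defn}

Thus $\gamma$ is a topological vanishing cycle exactly when it has an embedded spanning disk with $e(D)=\pm1$. Homeomorphisms of the pair permute the topological vanishing cycles. For any spanning surface, $e(D)\equiv D\cdot D^+\pmod2$.

\begin{proposition}\label{rochlin}
Suppose that $\Sigma$ is characteristic. Then $q_\Sigma(\gamma)\equiv e(D)\pmod 2$ for every spanning surface $D$ of $\gamma$, and $\E(M,\Sigma)\leq\Mod(\Sigma)[q_\Sigma]$. If the pair is smooth, then $\Arf(q_\Sigma)\equiv(\Sigma^2-\sigma(M))/8\pmod2$.
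\end{proposition}

\begin{proof}
The first statement is the definition of $q_\Sigma$, since resolving a double point changes $e(D)$ by $\pm2$. See \cite[Section 2.2]{LL} for the second and \cite{FK} for the third.
\end{proof}

\begin{proposition}[Hopf band trick]\label{hopf}
If $\gamma$ is a topological vanishing cycle, then $T_\gamma\in\E(M,\Sigma)$.
\end{proposition}

\begin{proof}
See \cite[Section 2.3]{LL} and the proof of \cite[Lemma 6.2]{LNSW}.
\end{proof}

\subsection{Generating spin mapping class groups}
Let $\Sp_{2g}(\Z)[2]$ be the kernel of reduction mod 2.

\begin{theorem}[{A'Campo \cite[Th\'eor\`eme 1]{AC}}]\label{acampo}
The representation of the braid group $B_{2g+1}$ in $\Sp_{2g}(\Z)$ given by the twists about a chain of $2g$ curves maps the pure braid group onto $\Sp_{2g}(\Z)[2]$. In particular, $\Sp_{2g}(\Z)[2]$ is generated by squares of transvections in primitive vectors.
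\end{theorem}

\begin{lemma}\label{generation}
Let $q$ be a quadratic form on $H_1(\Sigma;\F_2)$ refining the intersection form, and assume that $g\geq3$ or $\Arf(q)=1$. Then $\Mod(\Sigma)[q]$ is generated by $\mathcal I(\Sigma)$ and the twists about nonseparating curves $\gamma$ with $q(\gamma)=1$.
\end{lemma}

\begin{proof}
If $g=1$, every nonseparating curve has $q=1$. Let $g\geq2$, and let $G\leq\Sp_{2g}(\Z)$ be generated by the transvections $T_a$ with $a$ primitive and $q(a)=1$. By Dieudonn\'e's theorem, the orthogonal group $\mathrm O(q)$ is generated by its transvections unless $g=2$ and $\Arf(q)=0$ \cite[Chapter 11]{Ta}. So $G$ surjects onto $\mathrm O(q)$.

By Theorem \ref{acampo}, it remains to show that $T_a^2\in G$ when $a$ is primitive and $q(a)=0$. Extend $a=a_1$ to a symplectic basis $a_1,b_1,\ldots,a_g,b_g$. Some $b\in\{a_2,b_2,a_2+b_2\}$ has $q(b)=1$. Then $a\pm b$ are primitive, $q(a\pm b)=1$, and $T_{a+b}T_{a-b}=T_a^2T_b^2$.
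\end{proof}

\subsection{The equivariant intersection form of a simple surface}
Until the end of Section 4, $\Sigma$ is simple and $[\Sigma]=dA$ with $A$ primitive. In particular $b_2(M)\geq1$. Let $t\in\pi_1W$ be the meridian and let $\Lambda=\Z[t]/(t^d-1)$, with involution $\bar t=t^{-1}$ and augmentation $\varepsilon\colon\Lambda\to\Z$. Let $\widetilde W$ be the universal cover of $W$, and put
\[P=\pi_2(W)=H_2(\widetilde W;\Z).\]
This is a finitely generated free abelian group, as $\widetilde W$ is simply connected with connected boundary. The map $P\to H_2(W;\Z)$ is onto, as $H_2(\Z/d;\Z)=0$. For $x\in P$, and $y$ in $P$ or in $H_2(\widetilde W,\partial\widetilde W)$, set
\[\lambda(x,y)=\sum_{k\in\Z/d}(x\cdot t^ky)\,t^k.\]
This pairing is linear in $x$, conjugate linear in $y$ and Hermitian on $P$. Its augmentation is the intersection number in $W$.

\begin{lemma}\label{free}
Let $R$ be a flat commutative $\Lambda$-algebra with compatible involution, which is a finite product of Noetherian local rings. If $1-t$ is a unit in $R$, then $P\otimes_\Lambda R$ is free of rank $b_2(M)+2g$, and $\lambda$ is nonsingular on it.
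\end{lemma}

\begin{proof}
Let $k$ be a residue field of $R$. The circle fibers of $\partial W$ are acyclic with twisted coefficients in $R$ or $k$, and hence so is $\partial W$. Since $t\neq1$ in $k$, the group $\Z/d$ has no homology or cohomology with coefficients in $k$. Thus $H_i(W;k)$ and $H^i(W;k)$ vanish for $i\leq1$. By duality, $H_*(W;k)$ is concentrated in degree two, where it has dimension $\chi(W)=b_2(M)+2g$. Passing to a minimal complex over each local factor, we see that $C_*(W;R)$ is chain homotopy equivalent to a free module of this rank in degree two. The adjoint of $\lambda$ is then the composite of the isomorphisms
\[H_2(W;R)\to H_2(W,\partial W;R)\to H^2(W;R)\to H_2(W;R)^*.\qedhere\]
\end{proof}

For $0<j<d$, let $b_j^+$ and $b_j^-$ be the positive and negative indices of the complex Hermitian form obtained from $\lambda$ by setting $t=e^{2\pi ij/d}$.

\begin{proposition}\label{signature}
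We have $b_j^\pm=b^\pm(M)+g\mp j(d-j)A^2$.
\end{proposition}

\begin{proof}
Up to a positive factor, this form is the intersection form on an eigenspace of the $d$-fold branched cover. Its signature is $\sigma(M)-2j(d-j)A^2$ by \cite{Ro}; see \cite{LW} and \cite[Section 14B]{Wa} for the locally flat case. Its rank is given by Lemma \ref{free}.
\end{proof}

Reversing the orientation of $M$ affects none of our statements, so we assume that $A^2\geq0$. Then $b_j^-\geq g>0$ for all $j$. The surface is definite exactly when $d$ is even or equal to $3$, and $b^+_{\lfloor d/2\rfloor}=0$.

\begin{lemma}\label{indefinite}
If $\Sigma$ is not definite, then $b^+_{d/m}>0$ for every divisor $m>1$ of $d$.
\end{lemma}

\begin{proof}
This is clear if $A^2=0$, and it is the hypothesis if $m=2$ or $d=3$. In the remaining cases $A^2>0$ and $d/m<\lfloor d/2\rfloor$, so $b^+_{d/m}>b^+_{\lfloor d/2\rfloor}\geq0$.
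\end{proof}

\section{Constructing topological vanishing cycles}

Fix a nonseparating curve $\gamma\subset\Sigma$. We call it \textit{admissible} if $\Sigma$ is not characteristic, or if $\Sigma$ is characteristic and $q_\Sigma(\gamma)=1$. As the meridian generates $\pi_1W$, every simple closed curve on $\Sigma$ has a spanning disk.

\subsection{Self-intersection numbers of spanning disks}

\begin{lemma}\label{odd}
An admissible curve has a spanning disk $D$ with $e(D)$ odd.
\end{lemma}

\begin{proof}
If $\Sigma$ is characteristic, any spanning disk will do. Otherwise choose a closed oriented surface $S\subset M$ with $S\cdot S+S\cdot\Sigma$ odd, and tube a spanning disk to $S$. A boundary twist around $\gamma$ \cite[Section 1.3]{FQ} changes the Euler number by $\pm1$ and creates one interior intersection with $\Sigma$, whose sign we may choose. After $|S\cdot\Sigma|$ such twists, the interior intersections with $\Sigma$ cancel algebraically. Remove them in pairs by tubing along arcs in $\Sigma-\gamma$. The result is a spanning surface $F$ with $e(F)$ odd.

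Since $\pi_1W$ is abelian, $\partial F$ bounds a disk $D$ in $W$. Since $P\to H_2(W)$ is onto, we may choose $D$ so that the cycle $D-F$ is null-homologous. Then $D\cdot D^+=F\cdot F^+$ is odd.
\end{proof}

Let $D$ be a spanning disk for $\gamma$. Choose a lift to $\widetilde W$, again written $D$, and the parallel lift of $D^+$. The boundaries of $D$ and $D^+$ are disjoint in $W$, so we can define
\[s(D)=\lambda(D,D^+)\in\Lambda.\]
This depends only on the homotopy class of $D$ rel boundary. Order the sheets at each double point of $D$, and let $\mu\in\Lambda$ be the signed sum of the double point loops. Its class modulo $\{a-\bar a\}$ is Wall's invariant $\mu(D)$. As in \cite[Theorem 5.2]{Wa},
\begin{equation}\label{wall}
s(D)=\mu+\bar\mu+e(D).
\end{equation}
Tubing $D$ to a sphere in the class $y\in P$ gives a spanning disk $D+y$ with
\begin{equation}\label{change}
s(D+y)=s(D)+\lambda(y,D)+\overline{\lambda(y,D)}+\lambda(y,y).
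\end{equation}

The \textit{rim torus} of $\gamma$ is its preimage in $\partial W$. Moving $\partial D$ once around the meridian sweeps out this torus. In $\partial\widetilde W$, the same motion sweeps out an annulus from $\partial D$ to $t\,\partial D$. Capping this annulus with $D$ and $-tD$ gives a class $v_D\in P$.

\begin{lemma}\label{rim}
The class $v_D$ has the following properties.
\begin{enumerate}[(a)]
\item $\lambda(y,v_D)=(1-t^{-1})\lambda(y,D)$ for all $y\in P$.
\item $\lambda(v_D,D)=(1-t)s(D)$, and so $\lambda(v_D,v_D)=(1-t)(1-t^{-1})s(D)$.
\item The image of $v_D$ in $H_2(W)$ lies in the radical of the intersection form. If $D'$ is a spanning disk for $\gamma'$, then $\varepsilon\lambda(v_D,D')=\pm\langle\gamma,\gamma'\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $v_D$ in $H_2(\widetilde W,\partial\widetilde W)$ is $(1-t)[D]$, which gives (a). For (b), represent the relative class $[D]$ by $D^+$. Its boundary lies over a curve disjoint from $\gamma$, so it misses the rim torus. Hence only the two caps of $v_D$ contribute to $\lambda(v_D,D^+)$. For (c), the caps cancel in $W$, leaving the rim torus. This torus lies in $\partial W$ and meets $\partial D'$ once over each point of $\gamma\cap\gamma'$.
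\end{proof}

Choose a curve meeting $\gamma$ transversely once, a spanning disk $D'$ for it, and put $w=\pm v_{D'}$. Note that $(1-t)(1-t^{-1})=(1-t)+\overline{(1-t)}$. With the right sign, Lemma \ref{rim} therefore gives
\begin{equation}\label{dual}
\varepsilon\lambda(w,D)=1,\qquad\lambda(w,w)=b+\bar b,\quad\text{where }b=(1-t)s(D').
\end{equation}

\subsection{Embedding spanning disks}

\begin{theorem}[Freedman--Quinn]\label{freedman}
Let $D$ be a generically immersed proper disk in a 4-manifold with finite fundamental group. Suppose that $\mu(D)=0$, and that some immersed sphere $z$ with trivial normal bundle has $\lambda(z,D)=1$. Then $D$ is regularly homotopic rel boundary to a locally flat embedding.
\end{theorem}

\begin{proof}
See \cite[Corollary 5.1B]{FQ}, or \cite[Theorem 1.2]{KPRT} and the sentence preceding it.
\end{proof}

In our setting the dual sphere comes for free.

\begin{proposition}\label{embed}
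If $\gamma$ has a spanning disk with $s(D)=-1$, then $\gamma$ is a topological vanishing cycle.
\end{proposition}

\begin{proof}
By cusp homotopies, arrange that the coefficient of $1$ in $\mu$ is zero. Then \eqref{wall} gives $e(D)=-1$ and $\mu+\bar\mu=0$. The second equation says that the coefficients of $t^k$ and $t^{-k}$ in $\mu$ are opposite, and vanish if $t^k=t^{-k}$. Thus $\mu(D)=0$.

By \eqref{dual}, $\lambda(w,D)=1+(1-t)c$ for some $c\in\Lambda$. Put $z=w+c\,v_D$. Lemma \ref{rim}(b) gives $\lambda(z,D)=1$, and Lemma \ref{rim}(c) gives $z\cdot z=0$ in $W$. So an immersed sphere representing $z$ has even normal Euler number, which cusp homotopies reduce to zero. Now apply Theorem \ref{freedman}.
\end{proof}

\begin{rmk}
For pushed in Seifert surfaces in $D^4$, Lehman and Lewis showed that Seifert framing $\pm1$ is enough to extend a twist, without producing a disk \cite[Section 4]{LL}. Proposition \ref{embed} was suggested by that result.
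\end{rmk}

\subsection{Local solutions}
We use \eqref{change} to define $s(D+y)$ after any extension of scalars. Here $\Z_p$ denotes the $p$-adic integers.

\begin{lemma}\label{local}
Suppose that $e(D)$ is odd. For every prime $p$ there is $y\in P\otimes\Z_p$ with $s(D+y)=-1$.
\end{lemma}

\begin{proof}
The ring $\Lambda\otimes\Z_p$ is a finite product of complete local rings. Write it as $R_0\times R_1$, where $R_0$ is the factor with maximal ideal $\mathfrak m=(p,1-t)$. The involution preserves $R_0$ and $R_1$, and $1-t$ is a unit in $R_1$. We solve the equation over each of them.

\textit{The factor $R_0$.} By \eqref{wall}, $s(D)+1=c+\bar c$ with $c=\mu+(e(D)+1)/2\in\Lambda$. By \eqref{dual}, $u=\lambda(w,D)$ is a unit in $R_0$ and $b\in\mathfrak m$. For $a\in R_0$ we have
\[s(D+aw)+1=\theta+\bar\theta,\qquad\theta=c+au+a\bar ab.\]
The map $a\mapsto-u^{-1}(c+a\bar ab)$ is a contraction for the $\mathfrak m$-adic metric. At its fixed point, $\theta=0$.

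\textit{The factor $R_1$.} Put $x_0=v_D/(1-t)$. By Lemma \ref{rim} and \eqref{change},
\begin{equation}\label{square}
s(D+y)=\lambda(x_0+y,x_0+y).
\end{equation}
So we must represent $-1$ by $\lambda$, which is nonsingular of rank at least three by Lemma \ref{free}.

Let $J$ be the Jacobson radical of $R_1$. As a ring with involution, $R_1/J$ is a product of factors of three types: two finite fields interchanged by the involution, a finite field with nontrivial involution, and a finite field with trivial involution. In the last type $t=t^{-1}\neq1$, so the characteristic is odd. In all three types, a nonsingular Hermitian form of rank at least two represents $-1$, and $1=\eta+\bar\eta$ for some $\eta$.

Lifting to $R_1$, we obtain $x$ with $\lambda(x,x)=-r$, where $r=\bar r\in1+J$. Dividing a lift of $\eta$ by the unit $\eta+\bar\eta$, we may also assume that $\eta+\bar\eta=1$ in $R_1$. The map $z\mapsto r^{-1}-1-\eta\bar\eta z^2$ is a contraction of $\{z\in J: z=\bar z\}$. If $z$ is its fixed point, then $a=1+\eta z$ satisfies $a\bar a=r^{-1}$. Hence $\lambda(ax,ax)=-1$.
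\end{proof}

\subsection{Global solutions}

\begin{theorem}[Strong approximation]\label{approx}
Let $Q$ be a nondegenerate quadratic form of dimension at least four over a totally real number field $k$, and let $a\in k^\times$. Suppose that $Q$ represents $a$ at every real place and is indefinite at some real place. Then the $k$-points of the affine quadric $Q=a$ are dense in its points over the finite adeles of $k$.
\end{theorem}

\begin{proof}
A form of dimension at least four represents $a$ at every finite place, so the quadric has a $k$-point by the Hasse--Minkowski theorem. Density is then \cite[Theorem 104:3]{OM}.
\end{proof}

\begin{theorem}\label{cycles}
Suppose that $\Sigma$ is not definite. If $d$ is even, suppose also that $b_2(M)+2g\geq4$. Then every admissible curve is a topological vanishing cycle.
\end{theorem}

\begin{proof}
Take $D$ as in Lemma \ref{odd}. Let $Z\subset P\otimes\Q$ be the affine $\Q$-variety defined by $s(D+y)=-1$. The decomposition $\Lambda\otimes\Q=\prod_{m\mid d}\Q(\zeta_m)$ gives an orthogonal splitting $P\otimes\Q=\bigoplus_mP_m$ and a product decomposition $Z=\prod_mZ_m$. Let $\mathbb A_f$ be the finite adeles of $\Q$. We claim that $Z_m(\Q)$ is dense in $Z_m(\mathbb A_f)$ for each $m$.

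For $m=1$ we have $P_1=H_2(W;\Q)$, and the equation reads
\[\varepsilon s(D)+2\,y\cdot D+y\cdot y=-1.\]
The class $w$ lies in the radical and has $w\cdot D=1$. Write $y=y'+aw$ with $y'$ in a complement of $\Q w$. The equation expresses $a$ as a polynomial in $y'$. So $Z_1$ is an affine space, and the claim holds because $\Q$ is dense in $\mathbb A_f$.

For $m>1$, formula \eqref{square} identifies $Z_m$ with the quadric $\lambda(x,x)=-1$ in $P_m$. Regard $\lambda(x,x)$ as a quadratic form over the maximal real subfield of $\Q(\zeta_m)$. By Lemma \ref{free} it is nondegenerate, of dimension $b_2(M)+2g$ if $m=2$ and of twice that dimension if $m>2$. In both cases the dimension is at least four. The form represents $-1$ at every real place, since every $b_j^-$ is positive. It is indefinite at the place $t=e^{2\pi i/m}$ by Lemma \ref{indefinite}. Theorem \ref{approx} proves the claim.

The set $Z(\mathbb A_f)\cap\prod_p(P\otimes\Z_p)$ is open in $Z(\mathbb A_f)$, and it is nonempty by Lemma \ref{local}. It therefore contains a rational point $y$. Being integral at every prime, $y$ lies in $P$. Apply Proposition \ref{embed} to $D+y$.
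\end{proof}

\section{Extending the Torelli group}

Lehman and Lewis deduced from \cite{CP} that the Torelli group extends for a surface in $D^4$ with connected boundary and knot group $\Z$ \cite[Section 4]{LL}. After stabilizing $M$, we place all of $\Sigma$ but a disk in such a ball. We then track the resulting homeomorphism closely enough to destabilize.

\subsection{Stabilizing and destabilizing}
Let $W'=W\#2g(S^2\times S^2)$ and $M'=W'\cup\nu\Sigma$. Let $e_i$ and $f_i$ be the two factor spheres in the $i$th summand, lifted so that $\lambda(e_i,f_j)=\delta_{ij}$.

\begin{lemma}\label{destabilize}
Let $H$ be an orientation preserving homeomorphism of $W'$ that fixes a basepoint and acts trivially on $\pi_1$. If $\lambda(H_*e_i,f_j)=\delta_{ij}$ for all $i,j$, then $H|_{\partial W}$ extends to a homeomorphism of $W$.
\end{lemma}

\begin{proof}
Surgery on all the $e_i$ turns $W'$ into $W$, and so does surgery on all the $f_j$. Glue the traces of these two surgeries along $W'$ by $H$. This gives a cobordism from $W$ to $W$ whose side boundary is the mapping cylinder of $H|_{\partial W}$. It is built from trivially attached 2-handles with belt spheres $f_j$, followed by 3-handles with attaching spheres $H(e_i)$. The boundary map of its handle chain complex over $\Lambda$ is the identity matrix, so it is an $s$-cobordism. As $\pi_1W$ is finite, the product structure on the side boundary extends over the cobordism \cite[Theorem 7.1A]{FQ}.
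\end{proof}

Let $\Sigma_0$ be the complement of an open disk in $\Sigma$. View it as a disk with $2g$ bands, whose cores close up to a geometric symplectic basis $a_1,b_1,\ldots,a_g,b_g$. Trivialize $\nu\Sigma$ over $\Sigma_0$ so that $\Sigma_0\times\{1\}\subset\Sigma_0\times S^1$ is $\pi_1$-trivial in $W$. This is possible because $H_1(\Sigma_0)$ is free and $t$ generates $\pi_1W$. The disjoint curves $a_i\times\{1\}$ and $b_i\times\{-1\}$ then bound spanning disks $D_1,\ldots,D_{2g}$.

In $W'$, tube $D_i$ to $e_i$. The framed sphere $f_i$ now meets $D_i$ once and misses the other disks. Remove all intersections and self-intersections of the disks by tubing into parallel copies of the $f_i$. This is Norman's trick \cite{Norman}. It makes the disks disjoint and embedded without changing their Euler numbers.

Let $V\subset W'$ be the union of a collar on $\Sigma_0\times S^1$ with 2-handles along these disks, and put $B=V\cup(\Sigma_0\times D^2)$. The 2-handles cancel the 1-handles of $\Sigma_0\times D^2$, so $B$ is a 4-ball. They kill the first factor of $\pi_1(\Sigma_0)\times\Z$, so $\pi_1V\cong\Z$. Finally,
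\[\partial V=(\Sigma_0\times S^1)\cup E_K,\]
where $E_K$ is both the frontier of $V$ in $W'$ and the exterior of the knot $K=\partial\Sigma_0\subset\partial B$. We place the basepoint in $E_K$.

\subsection{Homeomorphisms supported in the ball}
Let $\Lambda_\infty=\Z[t,t^{-1}]$.

\begin{theorem}[Conway--Powell]\label{cp}
Let $V$ be a compact oriented 4-manifold with $\pi_1V=\Z$ and connected boundary. Assume that $\pi_1\partial V\to\Z$ is onto and that $H_1(\partial V;\Lambda_\infty)$ is torsion. Then $H_2(V;\Lambda_\infty)$ is free. Let $h$ be an orientation preserving homeomorphism of $\partial V$ that commutes with the map to $\Z$ and induces the identity on $H_1(\partial V;\Lambda_\infty)$. Then $h$ extends to a homeomorphism of $V$ inducing the identity on $H_2(V;\Lambda_\infty)$.
\end{theorem}

\begin{proof}
This is \cite[Lemma 3.2 and Theorem 1.10]{CP}, applied to the identity isometry.
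\end{proof}

\begin{proposition}\label{torelli}
For every simple surface, $\mathcal I(\Sigma)\leq\E(M,\Sigma)$.
\end{proposition}

\begin{proof}
Represent a Torelli element by a homeomorphism $f$ supported in the interior of $\Sigma_0$. Define $h$ on $\partial V$ to be $f\times\mathrm{Id}$ on $\Sigma_0\times S^1$ and the identity on $E_K$. By Mayer--Vietoris, $H_1(\partial V;\Lambda_\infty)$ is generated by $H_1(\Sigma_0\times\R)$ and the Alexander module of $K$. So it is torsion, and $h$ acts trivially on it. Let $H$ be the extension given by Theorem \ref{cp}, and extend it by the identity to $W'$. We claim that $H$ acts trivially on $H_2(W';\Lambda)$.

Since $H$ fixes $E_K$ pointwise, the formula $c\mapsto H(c)-c$ defines maps
\[\mathrm{var}_R\colon H_2(V,E_K;R)\to H_2(V;R),\qquad R=\Lambda_\infty\text{ or }\Lambda.\]
By excision, the endomorphism $H_*-1$ of $H_2(W';\Lambda)$ factors through $\mathrm{var}_\Lambda$.

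The map $\mathrm{var}_{\Lambda_\infty}$ vanishes on the image of $H_2(V;\Lambda_\infty)$, by the choice of $H$. The quotient by this image embeds in the torsion module $H_1(E_K;\Lambda_\infty)$, whereas the target is free. Hence $\mathrm{var}_{\Lambda_\infty}=0$. Turning the handles upside down, we see that $V$ is obtained from a collar on $E_K$ by attaching only 2-handles. So $H_2(V,E_K;\Lambda_\infty)\to H_2(V,E_K;\Lambda)$ is onto, and $\mathrm{var}_\Lambda=0$. This proves the claim.

By Lemma \ref{destabilize}, $H|_{\partial W}$ extends over $W$. It extends over $\nu\Sigma$ as a bundle map covering $f$.
\end{proof}

The same construction recovers a case of Pyronneau's theorem \cite[Theorem 4.3]{Py}, which we need in genus two.

\begin{proposition}\label{primitive}
Suppose that $d=1$, that $g\geq2$, and that $\Sigma$ is characteristic with $\Arf(q_\Sigma)=0$. Then $\Sigma$ is topologically spin-flexible.
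\end{proposition}

\begin{proof}
Choose the basis $a_i,b_i$ so that $q_\Sigma$ vanishes on it. The numbers $e(D_i)$ are then even, and we make them zero by cusp homotopies before applying Norman's trick. The pair $(B,\Sigma_0)$ is determined by these Euler numbers. The same numbers arise for a Heegaard surface in $S^3\subset S^4$ with its standard compressing disks. So $(B,\Sigma_0)$ is the unknotted surface in $S^4$ with a standard ball pair removed, and the two Rochlin forms agree.

Hirose \cite{Hi2} proved that every mapping class of the unknotted surface preserving its Rochlin form extends to a diffeomorphism of $S^4$. After an isotopy of pairs, this diffeomorphism fixes the standard ball pointwise and is a bundle map on the tubular neighbourhood. Hence every element of $\Mod(\Sigma)[q_\Sigma]$ is induced by a homeomorphism $H$ of $M'$ that is supported in $B$ and preserves $W'$. Since $B$ is a ball, $H$ acts trivially on $H_2(M')$. Thus $H_*e_i\cdot f_j=\delta_{ij}$. As $\Lambda=\Z$, Lemma \ref{destabilize} applies.
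\end{proof}

\subsection{Flexibility of simple surfaces}

\begin{theorem}\label{technical}
Let $\Sigma$ be a simple surface of genus $g\geq1$ that is not definite. Assume that
\begin{enumerate}[(a)]
\item if $d$ is even, then $b_2(M)+2g\geq4$;
\item if $\Sigma$ is characteristic with $\Arf(q_\Sigma)=0$, then $g\geq3$ or $(g,d)=(2,1)$.
\end{enumerate}
Then $\Sigma$ is topologically (spin) flexible.
\end{theorem}

\begin{proof}
By Theorem \ref{cycles} and Proposition \ref{hopf}, the twist about every admissible curve is extendable. If $\Sigma$ is not characteristic, these twists generate $\Mod(\Sigma)$. Suppose that $\Sigma$ is characteristic. If $g\geq3$ or $\Arf(q_\Sigma)=1$, apply Proposition \ref{torelli}, Lemma \ref{generation} and Proposition \ref{rochlin}. Otherwise apply Proposition \ref{primitive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The first assertion is Proposition \ref{torelli}. Conditions (a) and (b) of Theorem \ref{technical} hold whenever $g\geq3$.
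\end{proof}

\section{Obstructing extendable mapping classes of complex curves}

\subsection{Even bisections}
Let $C\subset X$ be an even bisection of genus $g\geq1$, with $[C]=2A$, and let $\Phi$ be the fiber class. Since $A\cdot\Phi=1$, the curve $C$ meets exactly one component of each fiber, and that component has multiplicity one. Since $K_X\cdot\Phi=-2$, the $(-1)$-curves in a reducible fiber have total multiplicity at least two. So one of them misses $C$, and we may contract it. Repeating this, we see that $X$ is obtained from a $\CP^1$-bundle $X_0\to\CP^1$ by blowing up $n\geq0$ times away from $C$. Adjunction on $X_0$ gives $C^2=4g+4$. We now need the following theorem.

\begin{theorem}[{Nori \cite[Proposition 3.27]{Nori}}]\label{nori}
If $C$ is a smooth connected curve with $C^2>0$ in a smooth projective surface $X$, then the kernel of $\pi_1(X-C)\to\pi_1(X)$ is abelian. In particular, $C$ is simple if $\pi_1(X)=1$.
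\end{theorem}

Thus our bisection is simple, with $d=2$. Choose an affine coordinate $z$ on the base in which the branch points $p_1,\ldots,p_{2g+2}$ are finite and have strictly increasing real parts. Let $c_k\subset C$ be the preimage of the segment $[p_k,p_{k+1}]$. The curves $c_1,\ldots,c_{2g+1}$ form a chain. The mod 2 class of $c_k$ is the set $\{k,k+1\}$, the intersection number of two even sets $I,J$ is $|I\cap J|$ mod 2, and $\Psi_2(T_{c_k})$ is the transposition of $k$ and $k+1$. Call a class in $H_1(C;\F_2)$ a \textit{pair} if it is represented by a two-element set.

The next lemma is the familiar local picture of hyperelliptic monodromy. See \cite{Sa} for a study of the corresponding linear systems.

\begin{lemma}\label{chain}
In $X_0$, the curve $c_k$ bounds a smoothly embedded $(-1)$-framed disk that lies over $[p_k,p_{k+1}]$ and has interior disjoint from $C$.
\end{lemma}

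\begin{proof}
Let $\pi\colon C\to\CP^1$ be the projection, and let $L$ be the restriction to $C$ of a relative hyperplane bundle on $X_0$. Linear forms on $\CP^1$ restrict isomorphically to any subscheme of length two. Hence $X_0=\mathbb P(\pi_*L)$, with $C$ embedded tautologically. Over a small convex neighbourhood $U$ of the segment, $L$ is holomorphically trivial, since $\pi^{-1}(U)$ is a noncompact Riemann surface. Rescale $z$ so that the segment is $[-1,1]$. Over $U$ we then have $\pi_*L\cong\mathcal O\oplus\mathcal Oy$ with $y^2=1-z^2$. So the pair $(X_0,C)$ becomes $(U\times\CP^1,\{y^2+z^2=1\})$. The real unit disk in the $(y,z)$-plane is the standard vanishing disk of this curve, and it has framing $-1$.
\end{proof}

After a small perturbation these disks miss the points that are blown up, so they also lie in $X$.

\begin{lemma}\label{pairs}
The mod 2 class of a nonseparating topological vanishing cycle on $C\subset X$ is a pair.
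\end{lemma}

\begin{proof}
Let $Y$ and $Y_0$ be the double covers of $X$ and $X_0$ branched along $C$. Let $N$ and $N_0$ be the anti-invariant sublattices of their second homology. Each $\overline{\CP}{}^2$ summand of $X$ lifts to two summands of $Y$, so
\[N=N_0\oplus\langle-2\rangle^n.\]
The fiber of $X_0$ over $p_i$ is tangent to $C$. Its preimage in $Y_0$ consists of two $(-1)$-curves $E_i$ and $E_i'$, which meet once and are exchanged by the involution. The rational classes $\epsilon_i=(E_i'-E_i)/2$ satisfy $\epsilon_i\cdot\epsilon_j=-\delta_{ij}$ and $\epsilon_i\cdot E_j=\delta_{ij}$. By Lemma \ref{free}, $N_0$ has rank $2g+2$. Therefore every $u\in N_0$ equals $\sum_i(u\cdot E_i)\epsilon_i$, with integer coefficients. So $N$ is negative definite, and a class of square $-2$ either is orthogonal to $N_0$ or has the form $\pm\epsilon_i\pm\epsilon_j$ with $i\neq j$.

Let $\gamma$ be a nonseparating topological vanishing cycle with disk $D$, so that $s(D)=\pm1$. Let $u_\gamma$ be the image of $v_D$ in $H_2(Y)$. The class $(1+t)v_D$ is carried by the preimage of the rim torus, which bounds a solid torus in $Y$. Hence $u_\gamma\in N$. By Lemma \ref{rim}(b), $\lambda(v_D,v_D)=\pm(2-2t)$. Thus $u_\gamma^2=\pm2$, and the sign must be negative.

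Let $\gamma'$ be a second such curve, with disk $D'$, and write $\lambda(v_D,D')=a+bt$. By Lemma \ref{rim}(a) and (c),
\begin{equation}\label{parity}
u_\gamma\cdot u_{\gamma'}=a-b\equiv a+b\equiv\langle\gamma,\gamma'\rangle\pmod2.
\end{equation}
For $c_k$ we use the disk of Lemma \ref{chain}. Then $u_{c_k}$ lies in $N_0$ and is orthogonal to $E_i$ for $i\neq k,k+1$. Hence $u_{c_k}=\pm\epsilon_k\pm\epsilon_{k+1}$.

The $c_k$ span $H_1(C;\F_2)$ and $[\gamma]\neq0$. So by \eqref{parity}, $u_\gamma$ is not orthogonal to $N_0$, and therefore $u_\gamma=\pm\epsilon_i\pm\epsilon_j$. Now \eqref{parity} shows that $[\gamma]$ and $\{i,j\}$ have the same intersection number with every $c_k$. They are therefore equal.
\end{proof}

\begin{proposition}\label{bisection}
For an even bisection of genus $g\geq1$, we have $\E(X,C)=\Psi_2^{-1}(\mathfrak S_C)$. For a nonseparating curve $\gamma\subset C$, the following are equivalent: $\gamma$ is a topological vanishing cycle; $T_\gamma$ is extendable; the mod 2 class of $\gamma$ is a pair.
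\end{proposition}

\begin{proof}
The twists $T_{c_k}$ extend by Lemma \ref{chain} and Proposition \ref{hopf}. The Torelli group extends by Proposition \ref{torelli}. With Theorem \ref{acampo}, this gives $\Psi_2^{-1}(\mathfrak S_C)\leq\E(X,C)$.

The stabilizer of a nonseparating curve in $\Mod(C)$ surjects onto the stabilizer of its class in $\Sp_{2g}(\F_2)$. Hence $\ker\Psi_2$ is transitive on the nonseparating curves in a given mod 2 class. Since $\mathfrak S_C$ is transitive on pairs, every curve whose class is a pair is the image of $c_1$ under an extendable mapping class. It is therefore a topological vanishing cycle. Lemma \ref{pairs} is the converse. It follows that $\E(X,C)$ preserves the set of pairs.

If $g\leq2$, then $\mathfrak S_C=\Sp_{2g}(\F_2)$ and every nonzero class is a pair, so we are done. Let $g\geq3$ and $f\in\E(X,C)$. The group $\mathfrak S_C\cong S_{2g+2}$ is generated by the transvections in pairs, so $\Psi_2(f)$ normalizes it. All automorphisms of $S_{2g+2}$ are inner. After multiplying by an element of $\mathfrak S_C$, we may thus assume that $\Psi_2(f)$ commutes with each of these transvections. It then fixes every pair, so it is the identity. This proves the first assertion.

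Finally, suppose that $[\gamma]$ is not a pair. It is then a set $I$ with $4\leq|I|\leq2g-2$. For $i\in I$ and $j\notin I$, the twist $T_\gamma$ sends $\{i,j\}$ to a set of size $|I|$. So $T_\gamma$ is not extendable. Together with Proposition \ref{hopf}, this proves the equivalences.
\end{proof}

\subsection{A curve of square zero}
We use the peripheral subgroup as an obstruction, as Hirose did for knotted tori \cite{Hi1}. The surface is built by the method of Godeaux and Serre, as a linear section of a quotient variety. We need the Lefschetz theorem in the following form \cite[Part II, Section 1.2]{GM}. If $U'$ is a general linear section of a smooth connected quasi-projective variety $U$, then $\pi_i(U')\to\pi_i(U)$ is bijective for $i<\dim_\C U'$ and surjective for $i=\dim_\C U'$.

\begin{proof}[Proof of Theorem \ref{zero}]
Let $(\C^*)^2$ act on $\C\times\C\times\C^3\times\C^3$ by
\[(\alpha,\beta)\cdot(x,y,z,w)=(\alpha^6x,\ \alpha^9y,\ \alpha\beta z,\ \beta w).\]
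Let $\overline U$ be the quotient of the set where $(x,y)\neq0$ and $(z,w)\neq0$. It is the GIT quotient for the character $\alpha^2\beta$, and is a projective variety of dimension six. Let $U\subset\overline U$ be the open set where $z\neq0$ and $w\neq0$. The action is free over $U$, so $U$ is smooth and simply connected. Its complement has dimension three.

Consider the morphism $\phi=[x^3:y^2]\colon U\to\CP^1$. Scaling $x$ shows that $\phi$ is a fiber bundle over $\CP^1-\{0,\infty\}$. Let $U_1$ be the fiber over $1$. The complement of $\{x^3=y^2\}$ in $\C^2$ has fundamental group $B_3$, and an orbit of $\alpha\mapsto(\alpha^2x,\alpha^3y)$ represents a generator $\zeta$ of its center. The homotopy sequence of the $(\C^*)^2$-bundle gives
\[\pi_1(U-U_1)=G:=B_3/\langle\zeta^3\rangle.\]
In the same way, each fiber of $\phi$ over $\CP^1-\{0,\infty\}$ is connected, with fundamental group $\Z/3$ generated by such an orbit.

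Let $X$ be a general linear section of $\overline U$ of dimension two. It misses $\overline U-U$, so it is a smooth projective surface in $U$. The curve $C=X\cap U_1$ is a smooth fiber of $\phi|_X$. Apply the Lefschetz theorem to $U$, $U-U_1$ and $U_1$. We find that $\pi_1X=1$, that $\pi_1(X-C)=G$, and that $C$ is connected with a surjection $\chi\colon\pi_1C\to\pi_1U_1=\Z/3$.

Use a nearby fiber to write $\pi_1(\partial\nu C)=\pi_1C\times\Z$. The first factor maps to $G$ by $\chi$, with image $\langle\zeta\rangle$. The meridian has infinite order in $G/\langle\zeta\rangle=\mathrm{PSL}_2(\Z)$. So the kernel of $\pi_1(\partial\nu C)\to G$ is $\ker\chi\times0$. By uniqueness of tubular neighbourhoods, every extendable mapping class preserves the image of this kernel in $\pi_1C$. It therefore preserves $\chi$ up to sign.

Choose a nonseparating curve $\gamma$ with $\chi(\gamma)\neq0$. Then $\chi\circ T_\gamma^2=\chi\pm2\chi(\gamma)\langle-,\gamma\rangle$. The last term is nonzero mod 3 and vanishes on $\gamma$, so it is not a multiple of $\chi$. Hence $T_\gamma^2$ is not extendable. On the other hand, $T_\gamma^2$ preserves every quadratic form on $H_1(C;\F_2)$.
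\end{proof}

\section{Flexibility of complex curves and fake vanishing cycles}

Let $X$ be a simply connected smooth projective surface with canonical class $K$. Let $C\subset X$ be a smooth connected curve of genus $g\geq1$ with $C^2>0$. By Theorem \ref{nori}, $C$ is simple. Write $[C]=dA$ with $A$ primitive. By the Lefschetz $(1,1)$ theorem $A$ is a divisor class, and it is nef and big.

\subsection{Definite curves}

\begin{proposition}\label{classification}
If $C$ is definite, then either $C$ is an even bisection, or $(X,C)$ is obtained from a plane cubic or quartic by blowing up away from the curve.
\end{proposition}

\begin{proof}
For a nef and big divisor $L$, Kawamata--Viehweg vanishing and Riemann--Roch give
\[h^0(K+L)=1+p_g+\tfrac12L\cdot(K+L).\]
Substituting $b^+(X)=2p_g+1$ and $2g-2=C\cdot(K+C)$ into Proposition \ref{signature}, we obtain
\[b_j^+=h^0(K+jA)+h^0(K+(d-j)A).\]
Put $L=\lceil d/2\rceil A$. Since $C$ is definite, $d\geq2$ and $h^0(K+L)=0$. Hence $L\cdot(K+L)<0$.

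Contract $(-1)$-curves disjoint from $C$ until none remain. This changes neither $d$ nor $L\cdot(K+L)$, and we keep the same notation. Now $L$ is nef and $K+L$ is not. By the cone theorem, $K+L$ is negative on some $K$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, by a fiber of a $\CP^1$-bundle structure on $X$, or by a line in $X=\CP^2$ \cite[Theorems 1.24 and 1.28]{KM}.

In the first case $L$ has degree zero on the $(-1)$-curve. That curve then misses $C$, which we have excluded. In the second case $L$ has degree less than two on the fiber, and positive degree because it is big. So $d=2$ and $C$ is an even bisection. In the third case $C$ is a plane curve of degree $d$ with $\lceil d/2\rceil\leq2$. Since $g\geq1$, it is a cubic or a quartic.
\end{proof}

\subsection{Curves of low genus}

\begin{lemma}\label{lowgenus}
The curve $C$ satisfies conditions \textup{(a)} and \textup{(b)} of Theorem \ref{technical}.
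\end{lemma}

\begin{proof}
If $b_2(X)+2g<4$, then $b_2(X)=g=1$. Adjunction gives $C=-K$, and $K^2=2\chi(X)+3\sigma(X)=9$. So $d=3$, which proves (a).

Suppose that $C$ is characteristic, and write $K+C=2N$ for a divisor class $N$. Then $N\cdot C=g-1$. If $g=2$, this forces $d=1$. It remains to show that $\Arf(q_C)=1$ when $g=1$.

In that case $N\cdot C=0$ and $K\cdot C<0$. As $C$ is nef, $p_g=0$ and $h^2(N)=h^0(K-N)=0$. Moreover $h^0(2N)=h^0(K+C)=1$, so $h^0(N)\leq1$. Since $N\cdot K=2N^2$, Riemann--Roch gives
\[1\geq\chi(\mathcal O_X(N))=1-\tfrac12N^2.\]
Thus $N^2\geq0$, and the Hodge index theorem gives $N=0$. So $C=-K$. By Proposition \ref{rochlin},
\[\Arf(q_C)\equiv\tfrac18(K^2-\sigma(X))=\chi(\mathcal O_X)=1.\qedhere\]
\end{proof}

\subsection{The extendable subgroup of a complex curve}

\begin{proof}[Proof of Theorem \ref{main}]
There is nothing to prove if $g=0$, so let $g\geq1$. If $C$ is not definite, it is topologically (spin) flexible by Lemma \ref{lowgenus} and Theorem \ref{technical}.

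Suppose that $(X,C)$ is a blow-up of a plane cubic or quartic away from the curve. Hirose \cite{Hi3} proved that every mapping class of such a plane curve extends to a diffeomorphism of $\CP^2$. After an isotopy supported in $\CP^2-C$, this diffeomorphism fixes pointwise a ball containing the points that are blown up. So the mapping class extends over $X$.

By Proposition \ref{classification}, only even bisections remain. For these, $\E(X,C)=\Psi_2^{-1}(\mathfrak S_C)$ by Proposition \ref{bisection}. This is all of $\Mod(C)$ if $g\leq2$, which completes the proof of (a).

Let $C$ be an even bisection with $g\geq3$. By Proposition \ref{bisection}, $\mathfrak S_C$ contains exactly $\binom{2g+2}{2}$ transvections. The group $\Sp_{2g}(\F_2)$ contains $2^{2g}-1$ of them, and the orthogonal group of a quadratic form contains at least $2^{g-1}(2^g-1)$. So $C$ can be (spin) flexible only if $g=3$ and $C$ is characteristic. As $[C]$ is even, the latter condition says that $X$ is spin. In that case $S_8\cong\mathfrak S_C\leq\mathrm O(q_C)$. The two orthogonal groups in dimension six have orders $40320=8!$ and $51840$, so $\mathfrak S_C=\mathrm O(q_C)$ by Lagrange's theorem. This proves (b).
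\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
A smooth ample curve is connected and has positive square, and a surface containing an even bisection is rational. The only rulings of $\CP^1\times\CP^1$ are the two projections. So its even bisections are, up to exchanging the factors, the curves of bidegree $(2,d_2)$ with $d_2$ even. These have genus $d_2-1$, and the surface is spin.
\end{proof}

\subsection{Fake vanishing cycles}

\begin{proof}[Proof of Corollary \ref{fake}]
One implication is Proposition \ref{hopf}. Conversely, suppose that $T_\gamma$ is extendable. Then $\gamma$ is admissible, by Proposition \ref{rochlin}. If $C$ is not definite, $\gamma$ is a topological vanishing cycle by Lemma \ref{lowgenus} and Theorem \ref{cycles}. If $C$ is an even bisection, use Proposition \ref{bisection}. A plane cubic or quartic degenerates to an irreducible nodal curve, so it has a nonseparating vanishing cycle. The vanishing disk can be taken to miss the points that are blown up. By flexibility, every nonseparating curve is then a topological vanishing cycle.

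Now let $g\geq2$, and let $K+C$ be divisible by $r\geq3$. Then $r$ divides $2g-2$, so $g\geq3$. By adjunction, an $r$th root of $K+C$ defines a winding number function $\psi$ on the oriented simple closed curves of $C$, with values in $\Z/r$ \cite[Section 6.1]{LL}. It vanishes on the vanishing cycle of any nodal degeneration. Indeed, on the local model $xy=\delta$ it is computed from the residue form $dx/x$.

By Theorem \ref{main} and the first part, $C$ has a nonseparating topological vanishing cycle $c$. Choose a genus one bounding pair $a,b$ such that $c$ meets $a$ once. By Proposition \ref{torelli}, $c'=T_aT_b^{-1}(c)$ is also a topological vanishing cycle. Twist-linearity and homological coherence give $\psi(c')=\psi(c)\pm2$, as in \cite[Section 3.3]{LL}. Since $r\geq3$, one of $c$ and $c'$ has nonzero winding number. That curve is a fake vanishing cycle.
\end{proof}

\end{document}
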